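\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\Rc}{\mathcal R}
\newcommand{\HH}{\mathsf H}
\newcommand{\II}{\mathsf I}
\newcommand{\e}{\varepsilon}
\newcommand{\ex}{\mathbf e}
\newcommand{\nn}{\mathbf n}
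\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\VWA}{\mathrm{VWA}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\df}{def}

\title[Singular Vectors on Fractals]{Singular Vectors on Fractals and Transversality of Cusp Excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K\subset\R^d$, $d\ge2$, be a self-similar set of dimension $s$ with the open set condition. We show that Khalil's upper bound for the Hausdorff dimension of the singular vectors in $\K$ is never attained when $s<d$ and $\K$ is not contained in a hyperplane. This disproves his conjecture that the bound is sharp. If $s$ is close to $d$ and the rotation parts generate a virtually abelian group, which is automatic in the plane, we prove that the dimension is exactly $s-d/(d+1)$. For the square of the middle thirds Cantor set, we show that the singular vectors which are not very well approximable have dimension at most $\log2/\log3$, the contribution of a single rational line.
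\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
This article concerns the size of the set of singular vectors in a self-similar set. Fix $d\ge2$. A vector $x\in\R^d$ is \textbf{singular} if, for each $\e>0$ and all large $N$, the system
\[
 \|qx-p\|\le \e N^{-1/d},\qquad 1\le q\le N,
\]
has a solution $(p,q)\in\Z^d\times\Z$. It is \textbf{very well approximable} if, for some $c>0$, the inequality $\|qx-p\|<q^{-1/d-c}$ is solvable for infinitely many $q\geq 1$. We write $\Sing(d)$ and $\VWA(d)$ for these two sets, and put
\[
 \beta=\frac d{d+1},\qquad D=d-\beta=\frac{d^2}{d+1}.
\]
By the work of Cheung \cite{Che} and Cheung--Chevallier \cite{CC}, $\dim_H\Sing(d)=D$. Bugeaud, Cheung and Chevallier \cite[Problem 6]{BCC} asked for the dimension of $\Sing(2)\cap\mathcal C^2$, where $\mathcal C$ is the middle thirds Cantor set.

By a \textbf{self-similar set} we always mean the limit set $\K$ of a finite iterated function system (IFS) $h_i(x)=r_iO_ix+b_i$, $i\in\Lambda$, with $0<r_i<1$ and $O_i\in\mathrm{SO}(d)$, which satisfies the open set condition. We call $\K$ \textbf{irreducible} if it lies in no affine hyperplane. Let $s=\dim_H\K$, let $\mu$ be the normalized $s$-dimensional Hausdorff measure on $\K$, and let
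\[
 \alpha_j=\liminf_{\theta\to0}\frac{\log\sup_{\mathcal L}\mu(\mathcal L^{(\theta)})}{\log\theta},\qquad
 \beta_\K=\min_{1\le j\le d}\frac{(d-j+1)\alpha_j}{d+1}.
\]
Here $\mathcal L$ runs over affine subspaces of codimension $j$, and $\mathcal L^{(\theta)}$ is the $\theta$-neighborhood. One has $\alpha_d=s$, and $\alpha_1>0$ when $\K$ is irreducible. Khalil \cite{Kha} proved that
\begin{equation}\label{eq:khalil}
 \dim_H(\Sing(d)\cap\K)\le s-\beta_\K .
\end{equation}
He conjectured that equality holds whenever rational points are dense in $\K$, and in particular for $\mathcal C^2$. Our first result improves \eqref{eq:khalil} for every irreducible self-similar set of dimension less than $d$.

\begin{mainthm}\label{thm:A}
Let $\K\subset\R^d$ be an irreducible self-similar set. Then
\begin{equation}\label{eq:A}
 \dim_H\big((\Sing(d)\setminus\VWA(d))\cap\K\big)\le s-\min\Big\{\alpha_1,\frac d{d+1}\Big\}.
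\end{equation}
If $s<d$, then moreover $\dim_H(\Sing(d)\cap\K)<s-\beta_\K$.
\end{mainthm}

For fractals of small codimension we find the exact value.

\begin{mainthm}\label{thm:B}
For each $d\ge2$ there is $\e_d>0$ with the following property. Let $\K\subset\R^d$ be a self-similar set of dimension $s>d-\e_d$ whose rotation parts $O_i$ generate a virtually abelian group. Then
\[
 \dim_H(\Sing(d)\cap\K)=\dim_H\big((\Sing(d)\setminus\VWA(d))\cap\K\big)=s-\frac d{d+1}.
\]
\end{mainthm}

\begin{remark}
The hypothesis on rotations always holds when $d=2$, and it holds for missing digit sets in all dimensions. No rationality of the IFS is assumed. Since $\beta_\K\le s/(d+1)$, the right side of \eqref{eq:khalil} exceeds the true value by at least $(d-s)/(d+1)$ for these sets, while \eqref{eq:A} is an equality once $s\ge d-1/(d+1)$, because $\alpha_1\ge s-d+1$.
\end{remark}

For $\mathcal C^2$ one has $\alpha_1=\log2/\log3<2/3$ by \cite[Lemma A.1]{Kha}, and every point of $\{0\}\times\mathcal C$ is singular. Theorem~\ref{thm:A} therefore gives the following.

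\begin{corollary}\label{cor:cantor}
We have
\[
 \dim_H\big((\Sing(2)\setminus\VWA(2))\cap\mathcal C^2\big)\le\frac{\log2}{\log3}\le\dim_H(\Sing(2)\cap\mathcal C^2)<\frac{4\log2}{3\log3}.
\]
\end{corollary}

We do not settle the problem of \cite{BCC}. The obstacle is the set of singular vectors that are very well approximable, on which our gain over \eqref{eq:khalil} is small. This gain and the constant $\e_d$ come from compactness arguments, and we give no numerical value for either.

\begin{question}
Is $\dim_H(\Sing(2)\cap\mathcal C^2)=\log2/\log3$?
\end{question}

\subsection{Prior work}
The proof of \eqref{eq:khalil} uses height functions, as does the earlier bound of Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM} for singular matrices. Aggarwal and Ghosh \cite{AG} extended the method to weights, matrices and packing dimension. For $\mathcal C^2$ with equal weights their bound equals Khalil's. Lower bounds for totally irrational singular vectors in missing digit sets are due to Schleischitz \cite{Sch} and to Kim and Park \cite{KP}; the latter obtain $s(d-1)^2/(d+1)^2$. We know of no earlier computation of $\dim_H(\Sing(d)\cap\K)$ for an irreducible $\K$ with $s<d$. For very well approximable points with exponent close to $1/d$, an exact formula was recently proved by He and Liao \cite{HL}.

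The number $s-\beta=s+D-d$ is the dimension predicted for an intersection of two unrelated sets. In this sense our results are analogues of Furstenberg's intersection conjecture, proved by Shmerkin \cite{Shm} and Wu \cite{Wu}; see also \cite{Aus,SU}.

Several of our tools have earlier sources. The use of two points on one slice, together with independence of position and direction, is in the spirit of \cite{Wu,Aus}. Deriving Fourier decay for nonlinear systems from Bourgain's sum-product estimate \cite{Bou} is an idea of Bourgain and Dyatlov \cite{BD}, developed in higher rank by Li \cite{Li2}. The dimension increment in Lemma~\ref{lem:position} is modelled on the work of B\'enard, He and Zhang \cite{BH,BHZ}. Thick fractals were compared with Lebesgue measure by Fourier analysis in Yu's work on rational points \cite{Yu}.

\subsection{Overview of the proof and reduction to dynamics}
Let $G=\mathrm{SL}(d+1,\R)$, $\Gamma=\mathrm{SL}(d+1,\Z)$, and let $X=G/\Gamma$ be the space of unimodular lattices. Put
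\[
 a_t=\begin{pmatrix}e^{t/(d+1)}I_d&0\\0&e^{-dt/(d+1)}\end{pmatrix},\qquad
 u(x)=\begin{pmatrix}I_d&x\\0&1\end{pmatrix}.
\]
Let $\lambda_1(y)$ be the length of a shortest non-zero vector of $y\in X$, and let $\hgt(y)=1/\lambda_1(y)$. By Dani's correspondence \cite{Dan}, $x$ is singular exactly when $\hgt(a_tu(-x)\Z^{d+1})\to\infty$. Likewise, $x$ is very well approximable exactly when
\[
 \rate(x):=\limsup_{t\to\infty}t^{-1}\log\hgt(a_tu(-x)\Z^{d+1})
\]
is positive. Define
\[
 \Rc(y,N,\e)=\{x\in\R^d:\ 1/\e\le\hgt(a_tu(-x)y)\le e^{\e N}\text{ for all }0\le t\le N\}.
\]
Let $\mathcal N(y,N,\e)$ be the number of balls of radius $e^{-N}$ needed to cover $\K\cap\Rc(y,N,\e)$, and set
\[
 s_*=\lim_{\e\to0}\limsup_{N\to\infty}\frac1N\log^+\sup_{y\in X}\mathcal N(y,N,\e).
\]
Theorem~\ref{thm:A} will follow from the next statement.

\begin{theorem}\label{thm:dyn}
For every self-similar set, $s_*\le s-\min\{\alpha_1,\beta\}$.
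\end{theorem}

To prove it, we take a random point of an extremal set $\K\cap\Rc$. In each time window we record its address in $\K$ and the integer matrix describing its orbit in $X$. This record has entropy at most $s+D$ per unit time, and entropy at least $s_*$ once the past is known. It thus suffices to show that the past carries $d$ units of information about the record per unit time.

We find this information in the coordinates of $X$ that are neutral for the flow $a_t$. For a suitable window length, successive records are almost independent. A sum-product argument then forces the neutral coordinates to have nearly full entropy along a $d$-dimensional subgroup. This is done in Sections~\ref{sec:fourier} and~\ref{sec:neutral}, and Theorem~\ref{thm:A} is deduced in Section~\ref{sec:trans}.

Theorem~\ref{thm:B} needs a power saving, both to treat excursions of linear depth and to produce points of $\K\cap\Sing(d)$. In Section~\ref{sec:equi} we show that $\mu$ has exponentially small correlation, at each high frequency, with the law of a Markov walk that stays in the cusp. Section~\ref{sec:B} applies this to one walk for each of the two inequalities.

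\section{Preliminaries}

We fix notation, recall Khalil's contraction inequality, and set up the entropy calculus used later.

\subsection{Lattices and IFS notation}
We let $G$ act on $\PP^d$ and identify $x\in\R^d$ with $[x:1]$. Then $u(x)$ is translation by $x$, $a_t$ is dilation by $e^t$, and orientation preserving similarities are elements of $G$. Each $y\in X$ equals $g\Z^{d+1}$ for some $g$ of operator norm $\|g\|\ll\hgt(y)^d$; we call such a $g$ \textbf{reduced}. If $p\in G$ fixes the point $0$, then conjugation by $a_t$, $t\ge0$, enlarges no entry of $p-I$. Also, $a_tu(-x)y$ and $a_tu(-x')y$ have comparable heights when $\|x-x'\|\ll e^{-t}$. We put $Q=[-\frac12,\frac12]^d$.

For a finite word $w$, write $h_w=r_wO_w+b_w$ for the corresponding composition and $\K_w=h_w\K$. Let $r_{\min}=\min r_i$. Let $\Lambda(t)$ be the set of minimal words with $r_w\le e^{-t}$, and let $\omega|t$ be the prefix of a longer word $\omega$ that lies in $\Lambda(t)$. The open set condition gives $\mu(\K_w)=r_w^s$ and $\mu(B(x,\theta))\asymp\theta^s$ for $x\in\K$, $\theta\le1$, and a ball of radius $e^{-t}$ meets $O(1)$ of the sets $\K_w$, $w\in\Lambda(t)$ \cite{Hut}. By the definition of $\alpha_1$, the $e^{-t}$-neighborhood of a hyperplane meets at most $e^{(s-\alpha_1+o(1))t}$ of them. We will use the identity
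\begin{equation}\label{eq:renorm}
 h_w^{-1}=u(h_w^{-1}x)\,O_w^{-1}\,a_{-\log r_w}\,u(-x).
\end{equation}

\subsection{Consequences of the contraction inequality}
The following is \cite[Theorem 6.3]{Kha}, transported by $g\mapsto{}^tg^{-1}$, with the parameter $\varrho$ there taken slightly larger than $\beta'/\beta_\K$.

\begin{theorem}[Khalil]\label{thm:contr}
Let $\K$ be irreducible. There are $\sigma=\sigma(\K)>0$ and $C_d\ge1$ such that, for all $\beta'\in(\beta_\K/2,\beta_\K)$, all $\vartheta>0$ and all large $k$, there is $f:X\to[1,\infty)$ with $f\gg\hgt^\sigma$, $f(gy)\le\|g\|^{C_d}f(y)$, and
\[
 \sum_{w\in\Lambda^k}r_w^{-\beta'}\int_{\K_w}f(a_{-\log r_w}u(-x)y)\,d\mu(x)\le\vartheta f(y)
\]
whenever $\hgt(y)$ is large enough.
\end{theorem}

In particular $f\ll\hgt^{dC_d}$. The theorem applies to the cube $Q$ with its dyadic IFS, for which $\beta_Q=\beta$.

\begin{lemma}\label{lem:cover}
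\begin{enumerate}
\item If $\K$ is irreducible and $c>0$, then the set of $x\in\Sing(d)\cap\K$ with $\rate(x)>c$ has Hausdorff dimension at most $\max\{0,s-\beta_\K-\sigma c\}$.
\item As $N\to\infty$ and $\e\to0$, the set $Q\cap\Rc(y,N,\e)$ is covered by $e^{DN+o(N)}$ balls of radius $e^{-N}$, uniformly in $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\vartheta$, Theorem~\ref{thm:contr} and \eqref{eq:renorm} give $\sum_{w\in\Lambda^k}r_w^{s-\beta'}f(h_w^{-1}y)\le f(y)/2$ when $\hgt(y)\ge M$, say. Iterating,
\begin{equation}\label{eq:iter}
 \sum_w r_w^{s-\beta'}f(h_w^{-1}y)\le2f(y).
\end{equation}
The sum is over words of length divisible by $k$ all of whose prefixes $v$ satisfy $\hgt(h_v^{-1}y)\ge M$.

Let $x$ be as in (1). Remove a long prefix $w_0$ from its address and put $y=h_{w_0}^{-1}\Z^{d+1}$. Then $h_{w_0}^{-1}x$ lies in $\K_w$ for infinitely many words $w$ in \eqref{eq:iter} with $\hgt(h_w^{-1}y)\ge r_w^{-c}$. The sum of $r_w^{s-\beta'-\sigma c}$ over such words is finite. As there are countably many $w_0$, (1) follows on letting $\beta'\to\beta_\K$. For (2), apply \eqref{eq:iter} to $Q$ and to words with $r_w\asymp e^{-N}$, use $f(y)\ll e^{dC_d\e N}$, and let $\beta'\to\beta$.
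\end{proof}

\subsection{Entropy conventions}\label{sec:ent}
We consider sequences of random objects indexed by a parameter $n\to\infty$, called the \textbf{time unit}, and write $\delta=e^{-n}$. We pass to subsequences whenever this is needed for limits to exist. An event holds \textbf{with high probability} (w.h.p.) if its probability tends to $1$.

A random vector or matrix is \textbf{tame} if its norm is w.h.p.\ bounded by a deterministic quantity $e^{o(n)}$. A number is \textbf{nondegenerate} if its reciprocal is tame. For a tame $Y$, or a random point $Y$ of a compact manifold, $[Y]_r$ denotes the cell containing $Y$ in a grid of mesh $\delta^r$. We give it one dummy value when the bound on $Y$ fails, so it takes $e^{O(n)}$ values.

We write $\HH=\lim H/n$ and $\II=\lim I/n$ for normalized Shannon entropy and mutual information. We say that $U$ \textbf{determines} $V$ if w.h.p.\ $V$ lies in a set of $e^{o(n)}$ values depending only on $U$. When $V$ takes $e^{O(n)}$ values, this gives $\HH(V\mid U)=0$. We write $U\equiv V$ if each determines the other. For instance, $[Y]_r$ determines $[F(Y)]_r$ if $F$ has a tame Lipschitz constant, and errors of size $\delta^{r-o(1)}$ do not affect $[\,\cdot\,]_r$ up to $\equiv$.

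Variables are \textbf{almost independent} if $\HH$ is additive on them. For probability measures $\mathbf P,\mathbf P'$ and an event $\mathcal E$, one has
\begin{equation}\label{eq:transfer}
 \mathbf P(\mathcal E)\log\frac1{\mathbf P'(\mathcal E)}\le \mathrm{KL}(\mathbf P\,\|\,\mathbf P')+\log2,
\end{equation}
where $\mathrm{KL}$ is relative entropy. Hence an event that has probability at most $\delta^c$, $c>0$, for independent variables has probability $o(1)$ for almost independent variables with the same marginals.

A random point of a projective space is \textbf{$\kappa$-diffuse} if the following holds for each $0<r\le1$: after discarding an event of probability $o(1)$, its law gives mass at most $\delta^{\kappa r-o(1)}$ to the $\delta^r$-neighborhood of every hyperplane. It is \textbf{$\kappa$-spread} if the same holds with points in place of hyperplanes. By diagonalization, one discarded event serves for all $r$. It can be taken to be a union of cells of mesh $\delta$, by discarding the cells that lose more than half their mass. By \eqref{eq:transfer}, a diffuse point is at nondegenerate distance from any hyperplane of which it is almost independent. The analogous statement holds for spread points.

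\begin{lemma}\label{lem:tele}
Suppose $Z_1,\dots,Z_m$ are almost independent given $\G$, and $S_j$ is determined by $(S_0,Z_1,\dots,Z_j)$. Then $\sum_j\II(Z_j;S_{j-1}\mid\G)\le\HH(S_0)$.
\end{lemma}

\begin{proof}
The $j$th term is at most $\II(Z_j;S_0,Z_{<j}\mid\G)=\II(Z_j;S_0\mid Z_{<j},\G)$. These terms sum to $\II(Z_1,\dots,Z_m;S_0\mid\G)$.
\end{proof}

\subsection{Trajectories and their itineraries}
For $g\in G$, let $E$ be the matrix of the first $d$ columns of $g^{-1}$, and let $B$ be the matrix of the first $d$ rows of $g$. Let $\rho=\ker B$ and $\ell=\operatorname{im}E$. Projectively, $\rho$ is the point sent by $g$ to $0$, and $\ell$ is the hyperplane sent to infinity. Since $B|_\ell=E^{-1}$ and $\det g=1$, the matrix $g$ is a smooth function of $(E,\rho)$, and also of $(B,\ell)$. The Lipschitz constants are tame when $g$ is.

Let $\phi\in G$ be the matrix with the same $E$ as $g$ and with $\rho$ orthogonal to $\ell$. It depends only on $E$, and as projective maps
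\begin{equation}\label{eq:phi}
 g(\cdot)=\phi(\cdot)-\phi(\rho).
\end{equation}

A \textbf{trajectory} is a family of tame random elements $g_t\in G$ such that
\[
 \gamma_{t,t'}:=g_t^{-1}a_{-(t'-t)n}\,g_{t'}\in\Gamma .
\]
We write $E_t,B_t,\rho_t,\ell_t,\phi_t$ for the data of $g_t$, and $\gamma_j=\gamma_{j-1,j}$ for integers $j$.

\begin{lemma}\label{lem:itin}
Let $t'=t+r$ with $r>0$, and let $R>0$.
\begin{enumerate}
\item Given $\gamma_{t,t'}$, the variable $[E_t]_R$ determines $[E_{t'}]_R$, $[B_{t'}]_R$ determines $[B_t]_R$, and $[E_{t'},\ell_t]_R$ determines $[E_t]_R$.
\item $\gamma_{t,t'}\equiv[\rho_t]_r\equiv[\ell_{t'}]_r$.
\item If $0\in\Rc(g_t\Z^{d+1},rn,\e)$ with $\e\to0$, then w.h.p.\ $\gamma_{t,t'}$ lies in a deterministic set of $\delta^{-Dr-o(1)}$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma=\gamma_{t,t'}$. The matrix
\[
 \Theta=\delta^{r/(d+1)}\gamma^{-1}=g_{t'}^{-1}\operatorname{diag}(I_d,\delta^r)\,g_t
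\]
is tame, and $E_{t'}=\Theta E_t$, $B_t=B_{t'}\Theta$. This gives (1).

Since $\Theta=E_{t'}B_t+O(\delta^{r-o(1)})$, the matrix $\gamma$ determines $[\rho_t]_r$ and $[\ell_{t'}]_r$. Conversely, mark a second outcome by a bar. If $[\bar\rho_t]_r=[\rho_t]_r$, the upper right block of $\bar g_tg_t^{-1}$ is $O(\delta^{r-o(1)})$. Hence
\[
 \bar\gamma^{-1}\gamma=\bar g_{t'}^{-1}a_{rn}(\bar g_tg_t^{-1})a_{-rn}\,g_{t'}
\]
is a tame integer matrix, and it has $e^{o(n)}$ possible values. If instead $[\bar\ell_{t'}]_r=[\ell_{t'}]_r$, argue in the same way with $\gamma\bar\gamma^{-1}$ and the lower left block of $g_{t'}\bar g_{t'}^{-1}$. This proves (2).

For (3), cover the tame range of $g_t$ by $e^{o(n)}$ sets $\mathcal O u(Q)g_*$, where $\mathcal O$ is a bounded neighborhood of the identity in the stabilizer of $0$. If $g_t\in\mathcal Ou(-x)g_*$, then $\rho_t=g_*^{-1}(x)$ and $x\in\Rc(g_*\Z^{d+1},rn,o(1))$. Now use Lemma~\ref{lem:cover}(2) and part (2).
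\end{proof}

\section{Fourier Decay for Products of Triangular Matrices}\label{sec:fourier}

This section supplies the sum-product input, Proposition~\ref{prop:fourier}. Write $\ex(t)=e^{2\pi it}$. We use the following case of a theorem of He and de Saxc\'e \cite[Theorem 2.1]{HS}, which extends results of Bourgain \cite{Bou} and Li \cite{Li1}.

\begin{theorem}\label{thm:sp}
For each $\kappa>0$ there are $p\in\mathbb N$ and $\tau_0>0$ with the following property. Let $L\to\infty$. Let $Y_1,\dots,Y_p$ be independent random vectors in $\R^2$ of norm at most $L^{o(1)}$. Suppose that each lies in the $\theta$-neighborhood of any given line with probability at most $L^{o(1)}\theta^\kappa$, for all $\theta\ge1/L$. Then, for large $L$ and $\|\xi\|=L$, their coordinatewise product satisfies $|\EE\,\ex(\xi\cdot Y_1\cdots Y_p)|\le L^{-\tau_0}$.
\end{theorem}

The additional hypothesis on singular elements in \cite{HS} is automatic here, because $\{|x_1x_2|\le\theta^2\}$ lies within distance $\theta$ of two lines. For $\zeta=(z,\lambda)\in\R^{d-1}\times\R$, put
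\[
 M(\zeta)=\begin{pmatrix}\lambda I_{d-1}&-\lambda z\\0&-\lambda^2\end{pmatrix}.
\]
This is the inverse of the derivative at $\zeta$ of the involution $\iota(z,\lambda)=(z/\lambda,1/\lambda)$.

\begin{proposition}\label{prop:fourier}
For each $\kappa>0$ there are $m\in\mathbb N$ and $\tau>0$ with the following property. Let $\xi\in\R^d$ with $L=\|\xi\|\to\infty$. Let $\zeta_j=(z_j,\lambda_j)$, $1\le j\le m+1$, be independent, with $\|\zeta_j\|,|\lambda_j|^{-1}\le L^{o(1)}$. Suppose that each lies in the $\theta$-neighborhood of any given affine hyperplane with probability at most $L^{o(1)}\theta^\kappa$, for all $\theta\ge L^{-1/2}$. If $\nu$ is the law of $\zeta_{m+1}$ and $A=M(\zeta_1)\cdots M(\zeta_m)$, then for large $L$,
\[
 \EE\,|\widehat\nu({}^tA\xi)|^2\le L^{-\tau}.
\]
\end{proposition}

\begin{proof}
If $(\lambda_j,-\lambda_j^2)$ is within $\theta$ of a given line, then $\lambda_j$ lies in one of two intervals of length $L^{o(1)}\theta^{1/2}$. For $\theta\ge L^{-3}$ this has probability at most $L^{o(1)}\theta^{\kappa/6}$. Theorem~\ref{thm:sp} thus gives $p$ and $\tau_1>0$ such that, if $(\alpha I_{d-1},\eta)$ is the diagonal of a product of $p$ of the matrices $M(\zeta_j)$, then
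\begin{equation}\label{eq:diag}
 |\EE\,\ex(\xi_1\alpha+\xi_2\eta)|\le L^{-\tau_1}\qquad\text{for }L^{1/20}\le\|(\xi_1,\xi_2)\|\le L^3 .
\end{equation}
Take $m=2p+1$ and write $A=M(\zeta_1)A'A''$, where $A'$ and $A''$ have $p$ factors each. Let $w$ be the difference of two independent copies of $\zeta_{m+1}$. We must bound $S=\EE\,\ex(\xi\cdot M(\zeta_1)A'A''w)$. The plan is to replace $A'$ by a matrix of rank one.

Fix an integer $J\ge2/\tau_1$. By H\"older's inequality,
\[
 S^{2J}\le\EE\,\ex(\xi\cdot M(\zeta_1)\Sigma A''w),
\]
where $\Sigma$ is an alternating sum of $2J$ independent copies of $A'$. Now let $(\alpha I_{d-1},\eta)$ denote the diagonal of $\Sigma$. Integrating the $2J$th power of \eqref{eq:diag} over frequencies up to $L^2$ shows that $(\alpha,\eta)$ lies in any square of side $L^{-2}$ with probability $O(L^{-4+1/10})$.

Partition $\R$ into intervals of length $L^{-2}$, and let $\Sigma'$ be a conditionally independent copy of $\Sigma$ given the interval containing $\alpha$. By Cauchy--Schwarz,
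\[
 S^{4J}\le\EE\,\ex\big(\xi\cdot M(\zeta_1)(\Sigma-\Sigma')A''w\big).
\]
Let $v=(v',v_d)$ be the last column of $\Sigma-\Sigma'$. The other columns are $O(L^{-2})$. Each of the $L^{2+o(1)}$ intervals contributes $O(L^{-2-1/4+1/10})$ to the probability that $|v_d|\le L^{-1/4}$. So this probability is at most $L^{-3/20+o(1)}$.

Up to an error $L^{-1+o(1)}$, the phase is
\[
 \lambda_1\big(\xi\cdot(v',0)-v_d\,\xi\cdot\zeta_1\big)\,w_d\,\eta'',
\]
where $\eta''$ is the last diagonal entry of $A''$. Suppose $|v_d|>L^{-1/4}$. Outside an event of probability $L^{-\kappa/4+o(1)}$, the bracket has modulus at least $L^{1/2}$ and $|w_d|\ge L^{-1/4}$. The coefficient of $\eta''$ then has modulus between $L^{1/4-o(1)}$ and $L^{1+o(1)}$. Averaging over $A''$ and using \eqref{eq:diag} completes the proof.
\end{proof}

\section{Entropy in the Neutral Direction}\label{sec:neutral}

Given $\ell$, the matrix $E$ ranges over a copy of $\mathrm{GL}(d,\R)$, the centralizer of the flow. We show here that almost independence of the $\gamma_j$ forces this coordinate to have large entropy. The main result is Proposition~\ref{prop:neutral}.

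\subsection{Growth under addition}
In this subsection $[\,\cdot\,]$ means $[\,\cdot\,]_1$.

\begin{lemma}\label{lem:growth}
For $\kappa,\e>0$ there is $\eta=\eta(d,\kappa,\e)>0$ with the following property. Let $g\in G$ and $Y\in\R^d$ be tame, and let $\G$ be a discrete random variable. Assume that
\begin{enumerate}
\item $\rho$ is $\kappa$-diffuse and $\ell$ is $\kappa$-spread;
\item $\II([\rho];\G,[Y],[E])=0$ and $\II([Y];[E]\mid\G)=0$;
\item $\II([\ell];\G,[B])\le\eta$;
\item $\HH([Y+\phi(\rho)]\mid\G,[E])\le\HH([Y]\mid\G)$.
\end{enumerate}
Then $\HH([Y]\mid\G)\ge d-\e$.
\end{lemma}

\begin{proof}
A diagonal sequence of counterexamples with $\eta\to0$ is a counterexample with $\eta=0$. We therefore assume $\eta=0$ and prove that $\HH([Y]\mid\G)=d$.

\emph{Step 1: a stationary chain.} Let $g'$ be a conditionally independent copy of $g$ given $(\G,[B])$. By (3), $[\ell']$ is almost independent of $(\G,[g])$. Hence $\ell$ and $\ell'$ are at nondegenerate distance. Put $V=([E],[\ell'])$ and $V'=([E'],[\ell])$. These have the same law given $\G$, and by (2), $\II([\rho];\G,V)=0$.

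Conditionally on $\G$, form a Markov chain $V_0,(\rho_1,V_1),\dots,(\rho_m,V_m)$, with $m$ as in Proposition~\ref{prop:fourier}. Here $V_0$ has the law of $V$, and each transition is the conditional law of $([\rho],V')$ given $V$. Every $V_j$ then has the law of $V$. Finally, draw $(Y_*,\rho_{m+1})$ from the conditional law of $([Y],[\rho])$ given $\G$ and given that $[E]$ is the first component of $V_m$. We identify cells with their centers.

Compare the law of $(\G,V_0,\rho_1,\dots,\rho_m,Y_*,\rho_{m+1})$ with the following \emph{model}. In the model, $Y_*$ and $V_0$ are independent given $\G$, and the $\rho_j$ are independent of each other and of the rest. By the Markov property, $\II([\rho];\G,V)=0$ and (2), the relative entropy of the true law with respect to the model is $o(n)$.

\emph{Step 2: the geometry of the chain.} We ignore errors of size $\delta^{1-o(1)}$. Each transition exchanges the two hyperplanes specified by $V_0$. Choose tame linear coordinates $(v,l,l')\in\R^{d-1}\times\R\times\R$, with tame inverse and depending only on $V_0$, in which these hyperplanes are $\{l=0\}$ and $\{l'=0\}$. Let $\pi_j=(v/l,l'/l)$ for even $j$, and $\pi_j=(v/l',l/l')$ for odd $j$. Then $\pi_j=\iota\circ\pi_{j-1}$.

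The map $\phi$ attached to $V_j$ sends the same hyperplane to infinity as $\pi_j$. Up to a translation it therefore equals $A_j\pi_j$, where $A_j^{\pm1}$ are tame $d\times d$ matrices. Since $g$ and $g'$ have the same first $d$ rows and the same determinant, $g'g^{-1}$ has the form $x\mapsto x/(1+b\cdot x)$. So $g$ and $g'$ have the same derivative at $\rho$. It follows that $A_j=A_{j-1}M(\zeta_j)$, where $\zeta_j=\pi_{j-1}(\rho_j)$. Put
\[
 A=A_0M(\zeta_1)\cdots M(\zeta_m),\qquad \G'=(\G,V_0,\rho_1,\dots,\rho_m).
\]
The variable $\G'$ determines $V_m$, so (4) gives
\begin{equation}\label{eq:nogrowth}
 \HH([Y_*+A\zeta_{m+1}]\mid\G')\le\HH(Y_*\mid\G).
\end{equation}

\emph{Step 3: flattening.} Let $\delta^{F}$ be the conditional probability of the observed value of $Y_*$ given $\G$. Let $\delta^{F'}$ be that of $[Y_*+A\zeta_{m+1}]$ given $\G'$. Both refer to the true law. Fix $a,b\ge0$ and $0<\e'<1$. We estimate the probability of $\{F\ge a,\ F'\le b\}$ in the model.

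We first discard events of probability $o(1)$, so that $V_0$ satisfies the bounds of Step 2 and each $\rho_j$ lies in a retained cell at nondegenerate distance from both hyperplanes. Given $V_0$, the normalized laws of the $\zeta_j$ then satisfy the hypotheses of Proposition~\ref{prop:fourier} for $\delta^{-\e'/2}\le L\le\delta^{-2}$. With $\nu$ the law of $\zeta_{m+1}$, we get
\[
 \EE\,|\widehat\nu({}^tA\xi)|^2\le\delta^{\tau\e'/2}\qquad\text{for }\delta^{-\e'}\le\|\xi\|\le\delta^{-1}.
\]
For a positive measure $\theta$, let $\|\theta\|^2$ be the sum of the squares of the masses of the $\delta$-cells. Recall that $\|\theta\|^2\asymp\delta^d\int_{\|\xi\|\le1/\delta}|\widehat\theta|^2$. Take $\theta$ to be the law of $Y_*$ given $\G$, restricted to $\{F\ge a\}$, so that $\|\theta\|^2\le\delta^a$. Then
\[
 \EE\,\|\theta*A\nu\|^2\ll\min\big\{\delta^a,\ \delta^{d-d\e'}+\delta^{a+\tau\e'/2}\big\}.
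\]
Given $\G'$, at most $\delta^{-b}$ cells have $F'\le b$. By Cauchy--Schwarz, our event has exponentially small probability in the model if $b<a$, or if $b<\min\{d-d\e',a+\tau\e'/2\}$. By \eqref{eq:transfer}, under the true law we have w.h.p.
\[
 F'\ge F-o(1)\qquad\text{and}\qquad F'\ge\min\{d-d\e',F+\tau\e'/2\}-o(1).
\]
The variables $F,F'$ are uniformly integrable, and $\EE F'\le\EE F+o(1)$ by \eqref{eq:nogrowth}. Hence $F'-F\to0$ in probability, and so $F\ge d-d\e'-o(1)$ w.h.p. Since $\e'$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Full entropy along a subgroup}

\begin{proposition}\label{prop:neutral}
Let $\kappa,\e>0$ and let $R\ge R_0(d,\kappa,\e)$ be an integer. Let $(g_t)_{-1\le t\le R}$ be a trajectory and $P$ a tame random matrix. We omit the subscript $0$ from the data of $g=g_0$. Assume that
\begin{enumerate}
\item[(a)] $\rho_t$ is $\kappa$-diffuse for each $t\le R-1$;
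\item[(b)] $[P,E]_R,\gamma_1,\dots,\gamma_R$ are almost independent;
\item[(c)] $\II([\ell]_R;[P,B]_R)=0$.
\end{enumerate}
Let $g'$ be drawn from the law of $g$ given $[P,B]_R$, conditionally independently of all other data. Then $[\ell']_R$ is almost independent of the other data, and $\ell'$ is at nondegenerate distance from $\ell$. Moreover, with $W=\ell\cap\ell'$ and $\G_0=[P,\ell,\ell',B|_W]_R$,
\[
 \HH([E]_R\mid\G_0)\ge(d-\e)R.
\]
\end{proposition}

\begin{proof}
The first assertion follows from (c). By (a) and Lemma~\ref{lem:itin}(2), $\ell_k$ is $\kappa$-spread for $0\le k<R$, which gives the second.

Let $\nn$ be a unit normal to the hyperplane $BW\subset\R^d$, and put $v=E\nn$ and $v'=E'\nn$. Given $\G_0$, we have $[v]_k\equiv[E]_k$ for $k\le R$. So it suffices to show that
\[
 \Delta_k:=\HH([v]_{k+1}\mid\G_0,[v]_k)\ge d-\e/2
\]
for all but $O_{d,\kappa,\e}(1)$ integers $2\le k<R$. We ignore errors of size $\delta^{R-o(1)}$.

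Exchanging $g$ and $g'$ preserves their joint law. It replaces $\G_0$ and $[\rho]_R$ by equivalent variables, and it exchanges $v$ and $v'$ up to sign. By (b), $[\rho]_R$ is almost independent of $(\G_0,[v]_R)$. By symmetry it is also almost independent of $(\G_0,[v']_R)$, and
\begin{equation}\label{eq:sym}
 \Delta_k=\HH([v']_{k+1}\mid\G_0,[v']_k,[\rho]_k).
\end{equation}

As a linear map, $g$ sends $v$ to $(\nn,0)$ and $v'$ to $(\nn,c)$ for some tame scalar $c$. This scalar is nondegenerate, because $\ell'=W+\R v'$. Let $\rho_*$ be the center of the cell $[\rho]_k$. The projection of $v'$ to $\ell$ along $\rho_*$ is
\[
 v''=v-c\,E(g(\rho_*)),
\]
where $g(\rho_*)\in\R^d$ has norm at most $\delta^{k-o(1)}$. This projection $\ell'\to\ell$ and its inverse are tame, and they are known to precision $\delta^{R-o(1)}$ from $(\G_0,[\rho]_k)$. Hence \eqref{eq:sym} becomes
\[
 \Delta_k=\HH([v'']_{k+1}\mid\G,\gamma_2,\dots,\gamma_k),\qquad\text{where }\G=(\G_0,[v]_k,\gamma_1).
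\]

Let $v_*$ be the center of $[v]_k$, and put $Y=\delta^{-k}c^{-1}B(v-v_*)$. Since $\G$ determines $[B,c]_1$ and $[\ell]_{k+1}$, we have $[Y]_1\equiv[v]_{k+1}$ given $\G$. By (b), it follows that $\HH([Y]_1\mid\G)=\Delta_k$, and that $(\G,[Y]_1),\gamma_2,\dots,\gamma_{k+1}$ are almost independent. On the other hand, by \eqref{eq:phi},
\[
 \delta^{-k}c^{-1}B(v''-v_*)=Y-g_k(\gamma_{0,k}^{-1}\rho_*)=Y+\phi_k(\rho_k)-\phi_k(\gamma_{0,k}^{-1}\rho_*).
\]
The variables $\G,\gamma_2,\dots,\gamma_k$ determine $[E_k]_1$ and the $\delta$-cell of the last term. Using almost independence and $[\rho_k]_1\equiv\gamma_{k+1}$, we obtain
\[
 \HH([Y]_1\mid\G)=\HH([Y+\phi_k(\rho_k)]_1\mid\G,\gamma_2,\dots,\gamma_k)=\HH([Y+\phi_k(\rho_k)]_1\mid\G,[E_k]_1).
\]
Thus $g_k$, $Y$ and $\G$ satisfy hypotheses (1), (2) and (4) of Lemma~\ref{lem:growth}.

It remains to check (3). Let $S=([E]_1,\gamma_1)$. It is determined by $\G$, and $[B_k]_1$ is determined by $(S,\gamma_2,\dots,\gamma_{k+1})$. Hence
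\[
 \II([\ell_k]_1;\G,[B_k]_1)=\II(\gamma_k;[B_k]_1\mid S).
\]
By Lemma~\ref{lem:tele}, applied backwards in time, the sum of these numbers over $k$ is at most $d(d+1)$. So (3) fails for at most $d(d+1)/\eta(d,\kappa,\e/2)$ values of $k$. For the others, $\Delta_k\ge d-\e/2$.
\end{proof}

\section{Transversality and the Proof of Theorem~\ref{thm:A}}\label{sec:trans}

We now build a trajectory from an extremal subset of $\K$ and apply Proposition~\ref{prop:neutral} to it. To prove Theorem~\ref{thm:dyn}, we assume that $\kappa:=s_*-(s-\alpha_1)>0$ and show that $s_*\le s+D-d$.

\subsection{An extremal measure}
Choose sequences $N\to\infty$, $\e\to0$ and $y=g_*\Z^{d+1}$ with $\mathcal N(y,N,\e)=e^{s_*N+o(N)}$. In each $\K_w$, $w\in\Lambda(N)$, that meets $\Rc(y,N,\e)$, choose a point of the intersection and an infinite address for it extending $w$. Let $(x,\omega)$ be uniformly distributed among these choices.

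Let $0\le t\le t'\le N$. A word $w=\omega|t$ has at most $e^{s_*(t'-t)+o(N)}$ continuations $\omega|t'$, uniformly in $t,t',w$. Indeed, if $t'-t\ge\theta N$ for a fixed $\theta>0$, this follows from \eqref{eq:renorm} and the definition of $s_*$, applied to $h_w^{-1}y$. Otherwise the trivial bound $O(e^{s\theta N})$ applies.

Consequently $\omega|t$ takes at most $e^{s_*t+o(N)}$ values, each with probability at most $e^{-s_*t+o(N)}$. W.h.p.\ the observed value has probability $e^{-s_*t+o(N)}$, and then
\begin{equation}\label{eq:frost}
 \text{each value of $\omega|t'$ has conditional probability at most }e^{-s_*(t'-t)+o(N)}.
\end{equation}

For each word $w$, fix $\gamma_w\in\Gamma$ such that $q_w=h_w^{-1}g_*\gamma_w$ is reduced. For $w=\omega|t$, put
\[
 g(t)=a_tu(-x)g_*\gamma_w,\qquad P(t)=e^tr_wO_w,\qquad z(t)=h_w^{-1}x\in\K.
\]
As projective maps,
\begin{equation}\label{eq:gq}
 g(t)(\cdot)=P(t)\big(q_w(\cdot)-z(t)\big).
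\end{equation}
If $\omega|t'=wv$, define the \emph{record} $Z(t,t')=(v,\gamma_w^{-1}\gamma_{wv})$.

\subsection{Choice of the time unit}
Let $T$ be uniform in $[N/4,N/2]$ and independent of $\omega$. For small rational $\theta>0$, put
\[
 \chi(\theta)=\lim_N\frac{H(Z(T,T+\theta N))}{\theta N}.
\]
The word $v$ has $O(e^{s\theta N})$ values, so Lemma~\ref{lem:itin}(3) gives $\chi(\theta)\le s+D$. The record of an interval is a function of the records of the pieces of any partition of it. Shifting $T$ by at most $j\theta N$ changes its law by $O(j\theta)$ in total variation. Therefore $\chi(j\theta)\le\chi(\theta)+O(j\theta)$ for $j\in\mathbb N$.

Let $\chi=\limsup_{\theta\to0}\chi(\theta)$, attained along $\theta_i\to0$. The last inequality shows that $\chi(j\theta_i/i!)\to\chi$ for each fixed $j$. Take $n=\theta_iN/i!$, with $i=i(N)\to\infty$ so slowly that these limits persist and that $\e N$ and all the errors $o(N)$ above are $o(n)$. Put
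\[
 g_t=g(T+tn),\qquad P_t=P(T+tn),\qquad Z_{t,t'}=Z(T+tn,T+t'n).
\]
Then $(g_t)$ is a trajectory with time unit $n$. Its normalized entropies are invariant under time shifts, since $n=o(N)$. Moreover
\begin{equation}\label{eq:flat}
 \HH(Z_{0,j})=\chi j\le(s+D)j\qquad(j\in\mathbb N).
\end{equation}
In particular the records $Z_{j-1,j}$ are almost independent.

We verify the hypotheses of Proposition~\ref{prop:neutral} with $P=P_0$, for every $R$. Apply Lemma~\ref{lem:tele} to the records $Z_{(j-1)R,jR}$ and the states $[P_{jR},E_{jR}]_R$. By shift invariance all terms of the sum are equal, and there are arbitrarily many. Hence
\begin{equation}\label{eq:indep}
 \II(Z_{0,R};[P,E]_R)=0,
\end{equation}
which gives (b). The same argument backwards in time, with $B$ in place of $E$, gives (c), since $[\ell]_R\equiv\gamma_{-R,0}$.

For (a), condition on the \emph{past} $\Pi=(T,\omega|T)$. By \eqref{eq:frost}, w.h.p.\ the conditional probability that $z=z(T)$ is within $\delta^r$ of any given hyperplane is at most $\delta^{(s_*-s+\alpha_1)r-o(1)}$. Now $\rho=q_w^{-1}(z)$, and $q_w$ is tame and a function of $\Pi$. So $\rho$ is $\kappa$-diffuse, and the same holds at every other time.

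\subsection{Proof of Theorem~\ref{thm:dyn}}
Fix $\e'>0$ and $R\ge R_0(d,\kappa,\e')$. Let $\bar\omega$ be a conditionally independent copy of $\omega$ given $\Pi$, and mark its data by a bar. Write $Z=Z_{0,R}$. Take $g',W,\G_0$ from Proposition~\ref{prop:neutral}, and let $\nn$ be a unit normal to $BW$. By \eqref{eq:gq},
\[
 g(\bar\rho)=b,\qquad\text{where }b=P(\bar z-z).
\]
Given $(\Pi,\omega,g')$, the point $\bar z$ is not concentrated near hyperplanes. Hence $b\cdot\nn$ is nondegenerate.

We claim that $(Z,\bar Z,\G_0)$ determines $[E]_R$. These data determine $[\rho,\bar\rho,b,\ell,W,B|_W]_R$. Two matrices $g$ compatible with them differ on the left, up to an error $\delta^{R-o(1)}$, by a tame matrix $\operatorname{diag}(S,1/\det S)$. Here $S$ is the identity on $\nn^\perp$, and $(\det S)Sb=b$. Since $Sb\cdot\nn=(\det S)\,b\cdot\nn$, we get $(\det S)^2=1$ and $Sb=\pm b$. This leaves two possibilities for $S$, up to the same error, and proves the claim.

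By the claim, \eqref{eq:indep} and Proposition~\ref{prop:neutral},
\[
 \II(\bar Z;[E]_R\mid Z,\G_0)=\HH([E]_R\mid Z,\G_0)=\HH([E]_R\mid\G_0)\ge(d-\e')R.
\]
By conditional independence and \eqref{eq:frost},
\[
 \HH(\bar Z\mid Z,\G_0,[E]_R)\ge\HH(\bar Z\mid\Pi)\ge s_*R.
\]
The two left sides add up to $\HH(\bar Z\mid Z,\G_0)$, which is at most $(s+D)R$ by \eqref{eq:flat}. Thus $s_*\le s+D-d+\e'=s-\beta+\e'$. \qed

\subsection{Proof of Theorem~\ref{thm:A}}
Given $\e'>0$, choose $c>0$ such that $\sup_y\mathcal N(y,N,2c)\le e^{(s_*+\e')N}$ for large $N$. Let $x\in\K$ be singular with $\rate(x)\le c$. For a long enough prefix $w$ of its address, $h_w^{-1}x$ lies in $\Rc(h_w^{-1}\Z^{d+1},N,2c)$ for all large $N$. So the set of such $x$ is a countable union of sets of upper box dimension at most $s_*+\e'$. Together with Theorem~\ref{thm:dyn}, this proves \eqref{eq:A}.

If $s<d$, then
\[
 \beta_\K\le\min\Big\{\frac{d\alpha_1}{d+1},\frac s{d+1}\Big\}<\min\{\alpha_1,\beta\}.
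\]
We may therefore choose $\e'$ with $s_*+\e'<s-\beta_\K$. By Lemma~\ref{lem:cover}(1), the singular vectors in $\K$ with $\rate(x)>c$ also have dimension less than $s-\beta_\K$. \qed

\section{Equidistribution for Fractals of Small Codimension}\label{sec:equi}

The aim of this section is Proposition~\ref{prop:decor}, the power saving behind Theorem~\ref{thm:B}. We first show that the position of a lattice relative to a small piece of $\K$ has nearly full entropy at a prescribed time.

\subsection{The relative position}
Let $g_*\in G$ be tame and deterministic. Let $x$ be a bounded random point such that
\begin{equation}\label{eq:setting}
 x\in\Rc(g_*\Z^{d+1},n,o(1)),\quad\text{and each ball of radius $\delta$ has probability at most }\delta^{D-o(1)}.
\end{equation}
Choose $\gamma_{0,t}\in\Gamma$, with $\gamma_{0,0}=I$, so that $g_t=a_{tn}u(-x)g_*\gamma_{0,t}$, $0\le t\le1$, is a trajectory.

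By Lemma~\ref{lem:itin}, $\HH(\gamma_{0,1})\ge D$, while $\gamma_{t,t'}$ has at most $\delta^{-D(t'-t)-o(1)}$ values. Hence the matrices $\gamma_{t,t'}$ of disjoint time intervals are almost independent, and w.h.p.\ the observed value of $\gamma_{t,t'}$ has probability $\delta^{D(t'-t)+o(1)}$. The $\delta^r$-neighborhood of a hyperplane contains $O(\delta^{-(d-1)r})$ cells of mesh $\delta^r$. By Lemma~\ref{lem:itin}(2), for any time unit $rn$, the points $\rho_t$ ($t\le1-r$) and $\ell_t$ ($t\ge r$) are therefore $\kappa$-diffuse, with $\kappa=D-d+1=1/(d+1)$. Here $\ell_t$ is viewed in the dual projective space.

\begin{lemma}\label{lem:center}
For each $\e>0$ there is $r_0=r_0(d,\e)>0$ such that \eqref{eq:setting} implies
\[
 \HH([E_t]_r\mid[\ell_t]_r)\ge(d^2-\e)r\qquad(\tfrac12\le t\le1,\ 0<r\le r_0).
\]
\end{lemma}

\begin{proof}
Suppose there are counterexamples with $r\to0$. By Lemma~\ref{lem:tele}, applied backwards in time, each has a time $t'\in[\frac18,\frac14]$ with $\II([\ell_{t'}]_r;[B_{t'}]_r)=O(r^2)$. The matrix $E_{t'}$ is a function of $\gamma_{0,t'}$, so it is almost independent of $\gamma_{t',t}$. By Lemma~\ref{lem:itin},
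\[
 \HH([E_{t'}]_r\mid[\ell_{t'}]_r)=\HH([E_t]_r\mid[\ell_{t'}]_r,\gamma_{t',t})\le\HH([E_t]_r\mid[\ell_t]_r)<(d^2-\e)r.
\]
Fix $R\ge R_0(d,\kappa,\e/(2d))$. Move the origin of time to $t'$, take $rn/R$ as the time unit, and pass to a diagonal sequence. We obtain a trajectory satisfying the hypotheses of Proposition~\ref{prop:neutral} with $P$ constant, for which $\ell$ is diffuse and $\HH([E]_R\mid[\ell]_R)\le(d^2-\e)R$.

Draw $\ell'_1,\dots,\ell'_d$ conditionally independently, each as in that proposition. By diffuseness, the determinant of the unit normals of $\ell,\ell'_1,\dots,\ell'_d$ is nondegenerate. Let $v_i$ be a unit vector in $\ell\cap\bigcap_{j\ne i}\ell'_j$, so that $\ell\cap\ell'_i$ is spanned by the $v_j$ with $j\ne i$. Condition on all these hyperplanes at resolution $R$. Then $[E]_R\equiv[Bv_1,\dots,Bv_d]_R$. Each $\ell'_j$ is almost independent of the rest, so Proposition~\ref{prop:neutral} shows that $[Bv_i]_R$ has entropy at least $(d-\e/(2d))R$ given the other $[Bv_j]_R$. The chain rule gives $\HH([E]_R\mid[\ell]_R)\ge(d^2-\e/2)R$, a contradiction.
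\end{proof}

We now allow the IFS to depend on $n$. We call it \textbf{tame} if the following are all at most $e^{o(n)}$: $1/r_{\min}$, $\#\Lambda$, $\sup_{z\in\K}\|z\|$, the implied constants coming from the open set condition, and the number of linear parts $r_wO_w$ with $r_w\ge\delta^2$.

Assume this and \eqref{eq:setting}. Let $w\in\Lambda(n)$ be a random word with $\operatorname{dist}(x,\K_w)\le\delta^{1-o(1)}$, and put
\[
 q_t=h_{w|tn}^{-1}\,g_*\gamma_{0,t}.
\]
By \eqref{eq:renorm}, $q_tg_t^{-1}$ is a tame similarity whose linear part has $e^{o(n)}$ values. So $q_t$ is tame, its hyperplane is $\ell_t$, and its matrix $E$ is equivalent to $E_t$ at every resolution. Moreover, $\gamma_{0,t}$ determines $[x]_t$, and hence determines $w|tn$ and $q_t$.

\begin{lemma}\label{lem:position}
There is $r=r(d)\in(0,1)$ such that $\HH([q_1]_r\mid[\ell_1]_r)\ge(d^2+d-\frac12)r$.
\end{lemma}

\begin{proof}
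Given $\ell_t$, the map $q_t$ ranges over a copy of the affine group. Define the deficit
\[
 \df(t,r)=d^2+d-r^{-1}\HH([q_t]_r\mid[\ell_t]_r)\in[0,d^2+d].
\]
Let $\e=1/12$ and assume $r_0=r_0(d,\e)\le1/2$. We claim that
\begin{equation}\label{eq:boot}
 \df(t+r,r)\le\e+\frac2{d+1}\df(t,2r)\qquad(\tfrac12\le t\le1-r,\ r\le r_0).
\end{equation}
Since $2/(d+1)\le2/3$, iterating \eqref{eq:boot} $J$ times gives $\df(1,2^{-J}r_0)\le3\e+(2/3)^J(d^2+d)$. This proves the lemma for large $J$.

To prove the claim, let $\gamma=\gamma_{t,t+r}$. Then $q_{t+r}=h_v^{-1}q_t\gamma$ for a word $v$ with $r_v=\delta^{r+o(1)}$. One of the $d+1$ coordinate points $p\in\PP^d$ is at distance $\gg1$ from $\ell_{t+r}$. Put $\rho_*=\gamma p$. This point is within $\delta^{r-o(1)}$ of $\rho_t$, and $q_{t+r}(p)=h_v^{-1}(q_t(\rho_*))$ is tame.

Let $\G=([q_t]_r,[\ell_t]_{2r})$. Then $(\G,\gamma)$ determines $[E_{t+r}]_r$. It also determines $v$, because $\K_v$ is within $\delta^{r-o(1)}$ of $q_t(\rho_*)$. Hence
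\begin{equation}\label{eq:transl}
 \HH([q_{t+r}]_r\mid[E_{t+r}]_r)\ge\HH([q_t(\rho_*)]_{2r}\mid\G,\gamma).
\end{equation}
Take $d+1$ conditionally independent copies of $(\gamma,\rho_*)$ given $q_t$. Since $\gamma$ is almost independent of $q_t$, these copies and $q_t$ are almost independent. By diffuseness, the copies of $\rho_*$ form a simplex of nondegenerate volume. A projective map is fixed by the hyperplane it sends to infinity and by its values at the vertices of such a simplex. Subadditivity of entropy therefore gives
\[
 (d+1)\,\HH([q_t(\rho_*)]_{2r}\mid\G,\gamma)\ge\HH([q_t]_{2r}\mid\G)\ge\big(d^2+d-2\df(t,2r)\big)r.
\]
Combining this with \eqref{eq:transl} and Lemma~\ref{lem:center} proves \eqref{eq:boot}.
\end{proof}

\subsection{Walks in the cusp}
A \textbf{walk} consists of a lattice $y$, times $0=t_0<t_1<\cdots$, and kernels $p_j:X\times\R^d\to[0,\infty)$ that vanish outside $X\times Q$ and satisfy $\int p_j(\cdot,\xi)\,d\xi\le1$. It starts at $x_0=0$ and evolves by
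\[
 y_j=a_{t_j}u(-x_j)y,\qquad x_{j+1}=x_j+e^{-t_j}\xi,
\]
where $\xi$ has density $p_j(y_j,\cdot)$. With the remaining probability the walk is killed. Let $\nu_j$ be the law of $x_j$, a measure of mass at most $1$.

\begin{definition}
A walk with $J$ steps is \textbf{$(\e,k)$-admissible} if $k\le t_J\le3k$ and the following hold.
\begin{enumerate}
\item[(W1)] $1\le t_{j+1}-t_j\le\e k$, $p_j\le e^{\e k}$, and $|p_j(gy',\xi')-p_j(y',\xi)|\le e^{\e k}(\|g-I\|+\|\xi'-\xi\|)$.
\item[(W2)] For $j\ge1$ and $\nu_j$-almost every $x$, we have $1/\e\le\hgt(a_tu(-x)y)\le e^{\e k}$ for $0\le t\le t_j$.
\item[(W3)] For $i\le j$, almost surely the conditional law of $x_j$ given $x_i$ gives mass at most $e^{\e k-D(t_j-t_i)}$ to each ball of radius $e^{-t_j}$.
\end{enumerate}
\end{definition}

Fix a smooth, radial, compactly supported probability density $\varphi$ on $\R^d$ that is positive on the closed ball of radius $d$. For real $k$, put $\varphi_k=e^{dk}\varphi(e^k\,\cdot)$ and $\psi_k=\varphi_{k+1}-\varphi_k$. By a \textbf{copy} of $\mu$ we mean its image under a similarity of ratio in $[r_{\min},1]$. Every copy $\mu'$ satisfies
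\begin{equation}\label{eq:triv}
 \|\varphi_k*\mu'\|_\infty\ll e^{(d-s)k},\qquad\|\nabla\varphi_k*\mu'\|_\infty\ll e^{(d-s+1)k}.
\end{equation}

\begin{proposition}\label{prop:decor}
There is $\e=\e(d)\in(0,\frac12)$ with the following property. Suppose $s>d-\e$ and the $O_i$ generate a virtually abelian group. Then, for all $k\ge k_0(\K)$, every $(\e,k)$-admissible walk and every copy $\mu'$ of $\mu$ satisfy
\[
 \Big|\int\psi_k*\mu'\,d\nu_J\Big|\le e^{-\e k}.
\]
\end{proposition}

\begin{proof}
Suppose not. Then there are counterexamples with $\e\to0$, in which $k$ can be taken as large as we like in terms of the IFS. A copy of $\mu$ is the natural measure of a conjugate IFS, so we rename $\mu'$ as $\mu$. Its support is at bounded distance from $0$, since the integral is non-zero.

Let $r$ be as in Lemma~\ref{lem:position}, and choose $j$ with $n:=t_j=k/(1+r)+o(k)$. The number of linear parts of words grows polynomially in their length. So, taking $k$ large enough, we may assume that the IFS is tame. Note that $s\to d$ and that the integral is at least $e^{-o(n)}$ in modulus.

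\emph{Step 1: localization.} For $g\in G$, run the steps $j,\dots,J-1$ of the walk from the lattice $g\Z^{d+1}$, with times $t_i-t_j$. Let $\nu_g$ be the image in $\PP^d$, under $g^{-1}$, of the law of the endpoint.

Condition on $x=x_j$ and write $\mu=\sum_{w\in\Lambda(n)}r_w^s\,h_w\mu$. Only the $e^{o(n)}$ words with $\operatorname{dist}(x,\K_w)\ll\delta$ contribute to the integral. In the notation of the previous subsection, the contribution of $w$ is
\begin{equation}\label{eq:local}
 r_w^{s-d}\int(\psi_m*\mu)(q_1(\rho))\,d\nu_{g_1}(\rho),\qquad m=k+\log r_w=rn+o(n).
\end{equation}
By \eqref{eq:triv} it is at most $e^{o(n)}$ in modulus. So, with probability at least $e^{-o(n)}$, there is a word $w=w(x)$ for which \eqref{eq:local} is nondegenerate.

We condition on this event. We condition further so that $m$ is constant and $g_1$ lies in a set of diameter $e^{-o(n)}$, to be specified in Step 2. The total cost is a factor $e^{o(n)}$. By (W2) and (W3), the conditioned point $x$ satisfies \eqref{eq:setting}. Hence Lemma~\ref{lem:position} applies to it.

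\emph{Step 2: freezing the future.} Let $g'=pg$ with $\|p-I\|\le\vartheta$ small. Compare the two walks by sending each position $z$ after the initial one to $p(z)$, which does not change the corresponding point of $\PP^d$. The lattices then differ by
\[
 a_t\,u(-p(z))\,p\,u(z)\,a_{-t}.
\]
This is $I+O(\vartheta)$, because the middle product fixes $0$. The step variable $\xi$ changes by a map that is $O(\vartheta)$-close to the identity in $C^1$. By (W1), the corresponding transitions differ by $e^{o(n)}\vartheta$ in total variation. There are at most $3k$ steps, so the same bound holds for $\nu_{g'}-\nu_g$.

We may thus choose the diameter in Step 1 so that $\nu_{g_1}$ can be replaced by $\bar\nu=\nu_{\bar g}$, for one fixed value $\bar g$ of $g_1$ for which (W3) holds. Put
\[
 \Psi(q)=\int(\psi_m*\mu)(q(\rho))\,d\bar\nu(\rho).
\]
Then $|\Psi(q_1)|\ge e^{-o(n)}$. By \eqref{eq:triv}, such a bound persists on a ball of radius $\delta^{r+o(1)}$ around $q_1$.

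\emph{Step 3: an $L^2$ estimate.} Split each cell $[\ell_1]_r$ into $e^{o(n)}$ sufficiently small pieces. In each piece that occurs, fix one value $\bar q$ of $q_1$. Every other value is then so close to a map $A\bar q+b$, with $A^{\pm1}$ and $b$ tame, that $|\Psi|\ge e^{-o(n)}$ on a ball of radius $\delta^{r+o(1)}$ around $(A,b)$.

By (W3), the measure $\nu'=\bar q\bar\nu$ on $\R^d$ gives mass at most $e^{o(n)}\theta^D\le e^{o(n)}\theta$ to balls of radius $\theta\in[e^{-m},1]$. Let $A$ range over a ball of radius $e^{o(n)}$. For $\|\xi\|\ge1$ and $L\ge1$, we then have
\[
 \int|\widehat{\nu'}({}^tA\xi)|^2\,dA\le\frac{e^{o(n)}}{\min\{\|\xi\|,e^m\}},\qquad\int_{\|\xi\|\le L}|\widehat\mu|^2\le e^{o(n)}L^{d-s}.
\]
Also $|\widehat{\psi_m}(\xi)|\ll\min\{e^{-m}\|\xi\|,e^m/\|\xi\|\}$. Plancherel's theorem in $b$ and a dyadic decomposition give
\[
 \iint|\Psi(A\bar q+b)|^2\,db\,dA=\int|\widehat{\psi_m}(\xi)|^2|\widehat\mu(\xi)|^2\int|\widehat{\nu'}({}^tA\xi)|^2\,dA\,d\xi\le\delta^{r-o(1)}.
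\]
By Chebyshev's inequality, $[q_1]_r$ takes at most $\delta^{-(d^2+d-1)r-o(1)}$ values given $[\ell_1]_r$. This contradicts Lemma~\ref{lem:position}.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

We apply Proposition~\ref{prop:decor} to two walks. Let $\e$ be as in that proposition, and let $\sigma$ be the constant of Theorem~\ref{thm:contr} for the cube $Q$. Put
\[
 c=\frac\e{10dC_d},\qquad\e_d=\min\{\e,\sigma c/2\},
\]
and let $\K$ be as in Theorem~\ref{thm:B}.

\subsection{The upper bound}
By Lemma~\ref{lem:cover}(1) for $Q$, the singular vectors in $\R^d$ with $\rate(x)>c/2$ have dimension at most $D-\e_d\le s-\beta$.

For any $M$, the remaining singular vectors in $\K$ are covered by countably many similar images of sets of the form
\[
 S=\{x\in\K'\cap\tfrac14Q:\ M\le\hgt(a_tu(-x)y)\le He^{ct}\text{ for all }t\ge0\}.
\]
Here $\K'$ is a translate of $\K$, with natural measure $\mu'$, and $y\in X$, $H\ge M$.

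Fix $\beta'\in(\beta/2,\beta)$. Theorem~\ref{thm:contr} for $Q$ gives arbitrarily large $T$ and a function $f$ with
\[
 \int_Qf(a_Tu(-\xi)y')\,d\xi\le e^{-\beta'T}f(y')
\]
whenever $\hgt(y')$ is large. Take $M$ large in terms of $T$, $f$ and $\e$. Define a walk from $y$ by $t_j=jT$ and
\[
 p_j(y',\xi)=e^{\beta'T}\,\frac{f(a_Tu(-\xi)y')}{f(y')}\,\chi_j(\log\hgt y')\,\chi(\xi).
\]
Here $\chi$ is Lipschitz with $1_{Q/2}\le\chi\le1_Q$. The function $\chi_j:\R\to[0,1]$ is $1$-Lipschitz, equals $1$ on $[\log M-d,\ \log H+ct_j+d]$, and vanishes at distance at least $1$ from this interval.

Along a path, the ratios of values of $f$ telescope, and on surviving paths $1\le f(y_j)\ll e^{cdC_dt_j}$. Hence the density of $x_j$ given $x_i$ is $O(e^{dt_i+\beta(t_j-t_i)+cdC_dt_j})$. It follows that, for all large $k$, every truncation with $k\le t_J\le3k$ is $(\e,k)$-admissible.

Fix $N=t_J$. For $k\le N$, let $j(k)$ be the least $j$ with $t_j\ge\min\{2k,N\}$, and put $I_k=\int\varphi_k*\mu'\,d\nu_{j(k)}$. After time $2k$ the walk can only lose mass and move by $O(e^{-2k})$. So \eqref{eq:triv} and Proposition~\ref{prop:decor} give $I_{k+1}\le I_k+O(e^{-\e k})$ for large $k\le N-1$. Therefore, uniformly in $J$,
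\begin{equation}\label{eq:bdd}
 \int\varphi_N*\nu_J\,d\mu'=I_N\ll1.
\end{equation}

Let $x\in S$. On paths with $x_j\in x+\frac14e^{-t_j}Q$ for all $j\le J$, every cutoff equals $1$. These paths have total probability at least $(4^{-d}e^{-(d-\beta')T})^J/f(y)$. Thus $\varphi_N*\nu_J\gg4^{-dJ}e^{\beta'N}$ on the $e^{-N}$-neighborhood of $S$. By \eqref{eq:bdd} and the regularity of $\mu'$, the upper box dimension of $S$ is at most $s-\beta'+(d\log4)/T$. Letting $T\to\infty$ and $\beta'\to\beta$ gives $\dim_H(\Sing(d)\cap\K)\le s-\beta$.

\subsection{A walk that diverges slowly}
For the lower bound we pass from one short vector to the next, as in \cite{Che,CC}. We need a version of this construction with smooth kernels. Let $y^*$ denote the dual lattice. For a small constant $c_0=c_0(d)>0$, put
\[
 \Omega(\theta)=\{y\in X:\ \lambda_1(y)<\theta,\ \lambda_1(y^*)>c_0\theta^{1/d}\}.
\]
For small $\theta$ this set is open, relatively compact and non-empty.

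\begin{lemma}\label{lem:step}
Let $\theta$ be small, let $\theta'\in\{\theta,\theta/2\}$, and let $T\ge T_0(\theta)$. For each $y\in\overline{\Omega(\theta)}$, the set of $x\in\operatorname{int}Q$ with
\begin{equation}\label{eq:step}
 a_Tu(-x)y\in\Omega(\theta'),\qquad\max_{0\le t\le T}\lambda_1(a_tu(-x)y)<C\theta^{1-1/d}
\end{equation}
has Lebesgue measure $\gg_\theta e^{-\beta T}$. Here $C$ depends only on $d$.
\end{lemma}

\begin{proof}
By transference, the covering radius of $y$ is $O(\theta^{-1/d})$. So $y$ has a primitive vector $v=(p,q)$ with $\|p\|\le q/4$ and $1\ll_\theta q\ll\theta^{-1/d}$. Consider $x=p/q+z$ with
\[
 \|z\|\le\varrho:=\frac{\theta'}{2q}e^{-T/(d+1)}.
\]
At time $t\le T$, the image of $v$ has length at most $\theta'/2+O(\theta^{-1/d}e^{-\beta t})$. The image of a shortest vector of $y$ has length $O(\theta e^{t/(d+1)})$. Use the latter while $e^{t/(d+1)}\le\theta^{-1/d}$, and the former afterwards. This gives the second condition in \eqref{eq:step}. It also gives $\lambda_1(a_Tu(-x)y)<\theta'$ for large $T$.

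Suppose the dual of $a_Tu(-x)y$ has a non-zero vector of length at most $\eta=c_0\theta'^{1/d}$. This vector has the form $(e^{-T/(d+1)}a,\ e^{\beta T}(a\cdot x+b))$ with $(a,b)\in y^*$. Its pairing with the image of $v$ is an integer of modulus less than $1$, so $a\cdot p+bq=0$. Hence $a$ lies in the projection $L$ of $y^*\cap v^\perp$ to $\R^d$, which is a lattice of covolume $q$, and
\[
 0<\|a\|\le\eta e^{T/(d+1)},\qquad|a\cdot z|\le\eta e^{-\beta T}.
\]
For fixed $\theta$, the lattice $L$ ranges over a compact set. So for large $T$ the proportion of excluded $z$ is
\[
 \ll_d\sum_a\frac{\eta e^{-\beta T}}{\varrho\|a\|}\ll_d\frac{\eta e^{-\beta T}}{\varrho\,q}\big(\eta e^{T/(d+1)}\big)^{d-1}=2c_0^d .
\]
For small $c_0$ this proportion is at most $1/2$. Finally, $\varrho^d\gg_\theta e^{-\beta T}$.
\end{proof}

The conditions \eqref{eq:step} are open in $(y,x)$. A partition of unity therefore gives a smooth, compactly supported kernel $p_{\theta,\theta'}\le C_\theta e^{\beta T}$, with $C_\theta\geq1$ independent of $T$. It is supported on pairs satisfying \eqref{eq:step}, and its integral is at most $1$, with equality for $y\in\overline{\Omega(\theta)}$.

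Let $\theta_i=2^{-i}\theta_0$, with $\theta_0$ small in terms of $\e$. Choose $T_i\geq\max\{1,T_0(\theta_i)\}$ with $C_{\theta_i}\le e^{T_i/i}$. Start at a lattice $y\in\Omega(\theta_1)\cap\mathrm{SL}(d+1,\Q)\Z^{d+1}$. For $i=1,2,\dots$, take $n_i$ steps with kernel $p_{\theta_i,\theta_i}$ and then one with kernel $p_{\theta_i,\theta_{i+1}}$, all of duration $T_i$. This walk is never killed.

Let the $n_i$ grow so fast that, up to time $t$, the following are all $o(t)$: the step durations, the logarithms of the Lipschitz constants and of the heights, and the sum of $\log C_{\theta_i}$ over the steps taken. Let $\nu$ be the law of $\lim x_j$. For $x\in\operatorname{supp}\nu$, the height of $a_tu(-x)y$ tends to infinity and is $e^{o(t)}$. Commensurable lattices have comparable heights along orbits. Hence
\begin{equation}\label{eq:supp}
 \operatorname{supp}\nu+\Q^d\subset\Sing(d)\setminus\VWA(d).
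\end{equation}

\subsection{The lower bound}
Restart the walk at step $j$ from a reachable lattice $y_j$, with times $t_i-t_j$, and let $\nu^{y_j}$ be its limit law. Its truncation at the first time exceeding $2k$ is $(\e,k)$-admissible for all $k\ge k_j$, where $k_j=o(t_j)$ as $j\to\infty$. We take $k_j\ge k_0(\K)$. By Proposition~\ref{prop:decor} and \eqref{eq:triv}, every copy $\mu'$ of $\mu$ satisfies
\begin{equation}\label{eq:tail}
 \Big|\int\psi_k*\mu'\,d\nu^{y_j}\Big|\ll e^{-\e k}\quad(k\ge k_j),\qquad\text{and so}\qquad\sup_{k\ge0}\int\varphi_k*\mu'\,d\nu^{y_j}\le e^{o(t_j)}.
\end{equation}

Let $\mu_b$ be the translate of $\mu$ by $b$. By the first estimate with $j=0$, the functions $b\mapsto\int\varphi_k*\mu_b\,d\nu$ converge uniformly as $k\to\infty$ through integers. They are continuous probability densities with a common compact support. So their limit is positive at some $b\in\Q^d$. Let $\lambda$ be a weak limit of the measures $(\varphi_k*\mu_b)\,\nu$. It is non-zero and supported on $(\K+b)\cap\operatorname{supp}\nu$.

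Let $U$ be an open ball of radius $e^{-t_j}$. For large $k$, only $O(1)$ words $w\in\Lambda(t_j)$ contribute to $\varphi_k*\mu_b$ on $U$, each with weight at most $e^{-st_j}$. The walk can end in $U$ only if $x_j$ is within $O(e^{-t_j})$ of $U$, and this has probability at most $e^{-Dt_j+o(t_j)}$. Condition on $x_j$, rescale by $e^{t_j}$, and use \eqref{eq:tail}. We obtain
\[
 \lambda(U)\le e^{-st_j}\,e^{-Dt_j}\,e^{dt_j}\,e^{o(t_j)}=e^{-(s-\beta)t_j+o(t_j)}.
\]
Since $t_{j+1}/t_j\to1$, the mass distribution principle gives $\dim_H((\K+b)\cap\operatorname{supp}\nu)\ge s-\beta$. By \eqref{eq:supp}, the set $(\Sing(d)\setminus\VWA(d))\cap\K$ has dimension at least $s-\beta$. This completes the proof of Theorem~\ref{thm:B}. \qed

\end{document}
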